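# Relators and Predicate Transformers for Monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coalgebraic simulation rests on lax extensions of set functors to relations, and every lax extension is induced by monotone modalities. When the functor is a monad modelling a computational effect, both sides of this correspondence have to respect sequential composition. One then needs lax extensions of the *monad* and, on the logical side, Eilenberg–Moore algebras on complete lattices, that is, weakest-precondition semantics. Such algebras are known to induce lax extensions. We determine, for all finitary monads, when the converse holds. Specifically, (i) a lax extension of a monad is induced by such an algebra iff it is the restriction of one that preserves relational composition. In particular, Strassen's duality theorem for couplings has an analogue for every finitary monad that weakly preserves pullbacks. (ii) We characterize the monads that have a faithful weakest-precondition semantics in terms of pullback preservation. (iii) We show that two central results on functors fail for monads: a normal lax extension need not come from an algebra, and preservation of inverse images does not guarantee that one exists. In a case study, we show that the distribution monad has exactly two normal lax extensions.

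## I. Introduction

A notion of simulation says how a relation between states is lifted to structured collections of successors. In universal coalgebra [20], the system type is a set functor and the lifting is a *relator*. Goncharov, Hofmann, Nora, Schröder and Wild [8] show that the relators with well-behaved classes of simulations are essentially the *lax extensions*, and that soundness for behavioural equivalence essentially requires them to be *normal*, i.e. to preserve identities.

The theory of lax extensions of functors has two main parts. First, lax extensions are induced by monotone modalities [6], [15], [17]. Second, a normal lax extension exists if the functor preserves inverse images, or if it weakly preserves pullbacks of surjections and so-called 1/4-iso pullbacks [7]. In the former case there is even a greatest one [8].

Nondeterministic, probabilistic, weighted and stateful computations are described by monads, whose multiplication models sequential composition. Relational reasoning about programs needs lax extensions that are compatible with this structure; we call them *monadic*. They are the basic ingredient of Howe's method for effects [5] and underlie coupling-based program logics [3]. Their logical counterparts are *truth-value algebras*: Eilenberg–Moore algebras on a complete lattice with monotone operations. These interpret programs compositionally as predicate transformers [11], [16], [24]. The results on functors supply neither of these structures.

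The model for a correspondence between the two is Strassen's theorem [22]. Finite distributions $u,v$ have a coupling supported in a relation $r$ iff $\mathbb E_u f\le \mathbb E_v g$ for all $[0,1]$-valued $f,g$ such that $f(x)\le g(y)$ whenever $x\,r\,y$. Thus couplings are determined by the truth-value algebra $([0,1],\mathbb E)$. Every truth-value algebra induces a monadic lax extension by the same formula [25]. The converse says that every failure of relational reasoning is witnessed by weakest preconditions. To our knowledge, it has so far been established only for particular effects.

Our contributions, all for finitary monads, are as follows.

- We prove that a monadic lax extension is induced by a truth-value algebra iff it is the restriction, along a monad morphism, of one that preserves composition (Theorem IV.4). Hence a monad has a Strassen duality iff its functor weakly preserves pullbacks (Corollary IV.5). Nothing is assumed about the multiplication. The proof is by cut elimination.
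- We show that a monad has a faithful truth-value algebra iff it is a submonad of one that weakly preserves pullbacks of surjections and 1/4-iso pullbacks (Theorem V.1). So this existence criterion from [7] carries over to monads.
- The other criterion does not carry over. We give a commutative monad that preserves inverse images and has no normal monadic lax extension (Theorem V.2). We also give a monad with a normal monadic lax extension but no faithful truth-value algebra (Theorem V.3).
- For monads presented by regular equations, we show that the greatest normal lax extension of [8] is monadic (Theorem VI.1). For the distribution monad, it is the only alternative to couplings (Theorem VI.2).

*Related work.* Simpson and Voorneveld [21] and Voorneveld [24] construct relators from modalities and algebras. The work closest to ours is Voorneveld's [25], which constructs an algebra from an inequational theory under an additional hypothesis. That algebra is carried by a poset, and being a complete lattice is a separate assumption in the passage to relators. Similarly, $\top\top$-liftings and codensity liftings [13], [14] test against preordered algebras that need not be complete. Completeness is what makes the induced lifting respect relational composition, and obtaining it is the main difficulty here (Remark IV.6). Our proof uses Bloom's ideal completion [4], and its termination argument is a simple case of van Oostrom's decreasing diagrams [18].

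## II. Preliminaries: Relations and Monads

We write $r\colon X\nrightarrow Y$ for a relation, $r^\circ$ for its converse, $s\cdot r$ for "first $r$, then $s$", and $\le$ for inclusion. Functions are regarded as relations. A relation is *total* if its domain is $X$, and *surjective* if its image is $Y$. The *collage* of $r$ is the preorder $a=1\cup r$ on $X+Y$. It satisfies $r=\iota_Y^\circ\cdot a\cdot\iota_X$ for the coproduct injections.

Throughout, $(T,\eta,\mu)$ is a **finitary** monad on $\mathsf{Set}$: every element of $TX$ comes from a finite subset of $X$. Equivalently, $TX$ is the free algebra on $X$ for an equational theory with operations of finite arity. The functor $T$ preserves injections and surjections. For an algebra $(A,\alpha)$ and $f\colon X\to A$, we put $f^\sharp=\alpha\cdot Tf$. Each $t\in T\{1,\dots,n\}$ determines an $n$-ary operation on $A$.

A **lax extension** of $T$ assigns to each $r\colon X\nrightarrow Y$ a relation $Lr\colon TX\nrightarrow TY$, monotonically in $r$, such that
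$$Ls\cdot Lr\le L(s\cdot r),\qquad Tf\le Lf,\qquad (Tf)^\circ\le L(f^\circ).$$
It is **normal** if $L1_X=1_{TX}$ for all $X$. Every lax extension is *natural* [12]: for functions $f,g$,
$$L(g^\circ\cdot r\cdot f)=(Tg)^\circ\cdot Lr\cdot Tf. \tag{1}$$
By (1), whether $u\,Lr\,v$ holds depends only on the restriction of $r$ to finite sets from which $u$ and $v$ come. Hence $L$ is determined by its values on relations between finite sets, and it preserves directed unions.

We call $L$ **monadic** if it satisfies the *unit law* and the *multiplication law*
$$\eta\cdot r\le Lr\cdot\eta,\qquad \mu\cdot LLr\le Lr\cdot\mu .$$
By (1), the multiplication law is equivalent to the **bind rule**: if $u\,Lr\,v$, and $f(x)\,Ls\,g(y)$ whenever $x\,r\,y$, then $f^\sharp(u)\,Ls\,g^\sharp(v)$.

We call $L$ **functorial** if $L(s\cdot r)=Ls\cdot Lr$ always holds. We call it **weakly functorial** if this equality holds whenever $r$ and $s$ are reflexive relations on the same set. Neither notion requires normality. Given a monad morphism $\theta\colon T\to T'$ and a monadic lax extension $M$ of $T'$, the **restriction** of $M$ to $T$ is $r\mapsto\theta^\circ\cdot Mr\cdot\theta$.

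The **Barr extension** $\overline T r$ relates $u$ to $v$ iff they have a *coupling*, i.e. some $w\in T(r)$ with $T\pi_1(w)=u$ and $T\pi_2(w)=v$. It lies below every lax extension. It is itself a lax extension iff $T$ weakly preserves pullbacks, and it is then functorial [1], [23]. It always satisfies the unit law and the bind rule. For the latter, choose a coupling $k(x,y)$ of $f(x)$ and $g(y)$ for each $(x,y)\in r$; then $k^\sharp(w)$ couples $f^\sharp(u)$ and $g^\sharp(v)$.

A **1/4-iso pullback** is a pullback one of whose projections is bijective. Preservation properties of a monad always refer to its underlying functor.

## III. Lax Extensions Induced by Algebras

An *ordered algebra* is an algebra with a preorder $\sqsubseteq$ for which all operations are monotone. For maps $f,g$ into it, we write $f\sqsubseteq_r g$ if $x\,r\,y$ implies $f(x)\sqsubseteq g(y)$. Given a lax extension $L$, a preordered algebra $(A,\alpha)$ is an **$L$-algebra** if
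$$u\,Lr\,v\ \text{ and }\ f\sqsubseteq_r g\quad\text{imply}\quad f^\sharp(u)\sqsubseteq g^\sharp(v). \tag{2}$$
Taking $r=1$ shows that $L$-algebras are ordered algebras. By (1), it suffices to check (2) for relations between finite sets, and (2) is equivalent to $\alpha\cdot L(\sqsubseteq)\le(\sqsubseteq)\cdot\alpha$.

**Definition III.1.** A **truth-value algebra** is an ordered algebra $\Omega$ whose order is a complete lattice. It induces the relator $K_\Omega$ given by
$$u\;K_\Omega r\;v\iff f^\sharp(u)\sqsubseteq g^\sharp(v)\ \text{ for all } f\sqsubseteq_r g .$$
We call $\Omega$ **faithful** if, for every $X$, the maps $f^\sharp$ with $f\colon X\to\Omega$ are jointly injective.

One reads $f^\sharp(u)$ as the weakest precondition of the program $u$ for the postcondition $f$. Note that $L\le K_\Omega$ iff $\Omega$ is an $L$-algebra, and that $K_{\prod_i\Omega_i}=\bigcap_iK_{\Omega_i}$. The first part of the next lemma is known (cf. [25, Lemma 4.2]).

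**Lemma III.2.** *The relator $K_\Omega$ is a monadic lax extension. If it is normal, then $\Omega$ is faithful. If $\Omega$ is faithful, then $K_{\Omega\times\Omega^{\mathrm{op}}}$ is normal.*

*Proof.* If $f\sqsubseteq_{s\cdot r}h$, then $g(y)=\bigvee_{x\,r\,y}f(x)$ satisfies $f\sqsubseteq_r g\sqsubseteq_s h$. This gives lax preservation of composition. The conditions on functions follow from monotonicity of the operations. Monotonicity of $K_\Omega$ and the unit law are immediate.

In the situation of the bind rule, $h\sqsubseteq_s k$ implies $h^\sharp\cdot f\sqsubseteq_r k^\sharp\cdot g$. The rule follows since $(h^\sharp\cdot f)^\sharp=h^\sharp\cdot f^\sharp$.

The remaining claims hold because $u\;K_\Omega1\;v$ iff $f^\sharp(u)\sqsubseteq f^\sharp(v)$ for all $f$. ∎

Let $W_\Omega X$ be the set of monotone maps $\Omega^X\to\Omega$ that depend on only finitely many coordinates. This defines a finitary submonad of the continuation monad, the monad of *predicate transformers*. The lattice $\Omega$ is a truth-value algebra for it, with $f^\sharp(\varphi)=\varphi(f)$. The formula $\theta(u)(f)=f^\sharp(u)$ defines a monad morphism $\theta\colon T\to W_\Omega$, which is injective iff $\Omega$ is faithful.

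**Proposition III.3.** *The lax extension $M$ of $W_\Omega$ induced by $\Omega$ is functorial, and $K_\Omega$ is its restriction along $\theta$.*

*Proof.* The second claim holds by definition. For the first, let $\varphi\;M(s\cdot r)\;\chi$, where $\varphi$ and $\chi$ depend only on finite sets $X_0$ and $Z_0$. Choose a finite $r_0\le r$ such that $s\cdot r_0$ and $s\cdot r$ agree on $X_0\times Z_0$. Then $\varphi\;M(s\cdot r_0)\;\chi$ by (1).

For $g\in\Omega^Y$, put $g_0(x)=\bigwedge_{x\,r_0\,y}g(y)$ and $\psi(g)=\varphi(g_0)$. Then $\psi\in W_\Omega Y$. If $f\sqsubseteq_r g$, then $f\sqsubseteq g_0$ pointwise, so $\varphi\,Mr\,\psi$. If $g\sqsubseteq_s h$, then $g_0\sqsubseteq_{s\cdot r_0}h$, so $\psi\,Ms\,\chi$. ∎

## IV. The Duality Theorem

We now prove the converse of Proposition III.3. A preordered set has the **interpolation property** if for all finite, possibly empty, subsets $U,V$ with every element of $U$ below every element of $V$, some element lies above all of $U$ and below all of $V$.

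The plan is to adjoin interpolants to a free algebra as new generators, to show that this creates no new inequalities between old elements, and then to complete. We begin with a consequence of weak functoriality.

**Lemma IV.1.** *Let $L$ be weakly functorial, and let $q\colon B\to A$ and $j\colon A\to B$ satisfy $q\cdot j=1_A$. If $x\colon A\nrightarrow B$ contains $j$, then $L(q\cdot x)=L1_A\cdot Tq\cdot Lx$.*

*Proof.* The relations $e=q^\circ\cdot q$ and $x'=1_B\cup x\cdot j^\circ$ on $B$ are reflexive. They satisfy $j^\circ\cdot e=q$ and $x'\cdot j=x$. By (1) and weak functoriality,
$$L(q\cdot x)=(Tj)^\circ\cdot Le\cdot Lx'\cdot Tj=(Tj)^\circ\cdot(Tq)^\circ\cdot L1_A\cdot Tq\cdot Lx=L1_A\cdot Tq\cdot Lx.\qquad∎$$

**Proposition IV.2.** *Let $L$ be a weakly functorial monadic lax extension, and let $a$ be a preorder on a set $X$. There are an inclusion $\iota\colon X\to Y$ and a preorder $d$ on $TY$ such that $(TY,\mu,d)$ is an $L$-algebra with the interpolation property and*
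$$(T\iota)^\circ\cdot d\cdot T\iota=La .$$

*Proof.* Choose an infinite cardinal $\lambda$ that bounds $|X|$ and $|Tn|$ for all finite $n$. Put
$$Z_n=\{n\}\times\lambda,\qquad Y=X+\bigcup_{n\in\mathbb N}Z_n,\qquad A=TY.$$
Then $|A|\le\lambda$. Extend $a$ to the preorder $\bar a=a\cup1_Y$ on $Y$, and put $E=L\bar a$. Unsubscripted $\eta$ and $\mu$ denote $\eta_Y\colon Y\to A$ and $\mu_Y\colon TA\to A$.

Call a reflexive relation $s$ on $A$ *compatible* if $\mu\cdot Ls\le s\cdot\mu$, or equivalently $\mu\cdot Ls\cdot\mu^\circ\le s$. Compatible relations are closed under directed unions. By weak functoriality, they are also closed under composition. The multiplication law shows that $E$ is a compatible preorder. In particular,
$$\mu\cdot L1_A\le\mu\cdot LE\le E\cdot\mu. \tag{3}$$

*Construction.* We define relations $R_n$ and $S_n$ on $A$ by recursion on $n$. Let $d_n$ be the preorder generated by $E$ and all $R_m,S_m$ with $m<n$. An *$n$-cut* is a pair $(U,V)$ of finite subsets of $A$ with $U\times V\subseteq d_n$. There are at least one and at most $\lambda$ such pairs, so we can choose a surjection $z\mapsto(U_z,V_z)$ from $Z_n$ onto the $n$-cuts. Define $\rho_n\colon Y\nrightarrow A$ and $\sigma_n\colon A\nrightarrow Y$ by
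$$\rho_n=\eta\cup\{(z,v)\mid z\in Z_n,\ v\in V_z\},\qquad \sigma_n=\eta^\circ\cup\{(u,z)\mid z\in Z_n,\ u\in U_z\},$$
and put
$$R_n=E\cdot\mu\cdot L\rho_n\cdot E,\qquad S_n=E\cdot L\sigma_n\cdot\mu^\circ\cdot E .$$
Informally, $R_n$ replaces occurrences of generators $z\in Z_n$ by terms in $V_z$, and $S_n$ replaces terms in $U_z$ by $z$. The terms in $U_z$ and $V_z$ may involve any generators. Finally, put $d=\bigcup_n d_n$.

Since $T\eta\le L\rho_n$ and $(T\eta)^\circ\le L\sigma_n$, both $R_n$ and $S_n$ contain $E$. Both absorb $E$ on either side. The unit law and $\mu\cdot\eta_A=1_A$ give
$$u\;S_n\;\eta(z)\;R_n\;v\qquad\text{for } z\in Z_n,\ u\in U_z,\ v\in V_z. \tag{4}$$

Reversing all relations and replacing $L$ by $r\mapsto(L(r^\circ))^\circ$ preserves our hypotheses on $L$ and exchanges the forms of $R_n$ and $S_n$. We use this symmetry twice.

*Step 1: $R_n$ and $S_n$ are compatible.* Put $R=\mu\cdot L\rho_n$, a reflexive relation. Apply Lemma IV.1 with $q=\mu$, $j=T\eta$ and $x=L\rho_n$. Together with (3), associativity of the monad and the multiplication law, this gives
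$$\begin{aligned}\mu\cdot LR&=\mu\cdot L1_A\cdot T\mu\cdot LL\rho_n\le E\cdot\mu\cdot T\mu\cdot LL\rho_n\\&=E\cdot\mu\cdot\mu_A\cdot LL\rho_n\le E\cdot\mu\cdot L\rho_n\cdot\mu=E\cdot R\cdot\mu .\end{aligned}$$
Hence $\mu\cdot LR_n=\mu\cdot LE\cdot LR\cdot LE\le E\cdot R\cdot E\cdot\mu=R_n\cdot\mu$. The claim for $S_n$ is symmetric.

The preorder $d_n$ is the increasing union of the powers of $E\cdot R_0\cdot S_0\cdots R_{n-1}\cdot S_{n-1}$, so it is compatible. Therefore $d$ is compatible, which means that $(A,\mu,d)$ is an $L$-algebra.

If $U\times V\subseteq d$ with $U,V$ finite, then $(U,V)$ is an $n$-cut for some $n$, and (4) provides an interpolant. It remains to prove the equation in the statement.

*Step 2: commutation.* We claim that
$$R_m\cdot S_n\le S_n\cdot R_m\quad(m\neq n),\qquad R_n\cdot S_n\le S_n\cdot d_n\cdot R_n. \tag{5}$$
In either case, let $P$ be the right-hand side, and take $m=n$ in the second. The relation $P$ is compatible, absorbs $E$, and contains each of its factors.

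We first show that $\rho_m\cdot\bar a\cdot\sigma_n\le P$. Let $u\,\sigma_n\,y\,\bar a\,y'\,\rho_m\,v$, and note that $y=y'$ unless both lie in $X$. There are four cases.

- If $u=\eta(y)$ and $v=\eta(y')$, then $u\,E\,v$ by the unit law.
- If $u=\eta(y)$, $y'\in Z_m$ and $v\in V_{y'}$, then $u\,R_m\,v$ by (4).
- If $y\in Z_n$, $u\in U_y$ and $v=\eta(y')$, then $u\,S_n\,v$ by (4).
- If $y\in Z_n$, $u\in U_y$, $y'\in Z_m$ and $v\in V_{y'}$, then $y=y'$ and $m=n$. So $u\,d_n\,v$, because $(U_y,V_y)$ is an $n$-cut.

In all cases $u\,P\,v$. Now (5) follows:
$$R_m\cdot S_n=E\cdot\mu\cdot L\rho_m\cdot L\bar a\cdot L\sigma_n\cdot\mu^\circ\cdot E\le E\cdot\mu\cdot LP\cdot\mu^\circ\cdot E\le P .$$

*Step 3: cut elimination.* Consider words in the letters $R_m,S_n$. A word denotes the corresponding composite, and the empty word denotes $E$. Then $d$ is the union of the relations denoted by words. Consider the rewrite rules
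$$R_mS_n\to S_nR_m\quad(m\ne n),\qquad R_nS_n\to S_n\,w\,R_n,$$
where $w$ is any word whose letters have indices below $n$. By (5), if a pair lies in the relation denoted by a reducible word, then it lies in the relation denoted by some one-step reduct of that word.

Rewriting terminates. To see this, call a pair of positions an *inversion* if the left one carries an $R$-letter and the right one an $S$-letter. Let $N$ bound the indices in the initial word. Let $i_n$ count the inversions in which both letters have index $n$, and let $i$ count all inversions.

The first rule preserves every $i_n$ and decreases $i$. The second rule, at index $n$, decreases $i_n$ and preserves $i_k$ for $k>n$. So $(i_N,\dots,i_0,i)$ decreases lexicographically. Consequently, $d$ is the union of the relations denoted by irreducible words, which have the form
$$S_{n_1}\cdots S_{n_k}\,R_{m_1}\cdots R_{m_l}. \tag{6}$$

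*Step 4: conservativity.* The image of $\bar a\cdot\iota$ lies in $X$, where $\rho_n$ agrees with $\eta$. Thus $\rho_n\cdot\bar a\cdot\iota=\eta\cdot\bar a\cdot\iota\le E\cdot\eta\cdot\iota$. By (1) and (3),
$$R_n\cdot T\iota\le E\cdot\mu\cdot L(\rho_n\cdot\bar a\cdot\iota)\le E\cdot\mu\cdot LE\cdot T\eta\cdot T\iota\le E\cdot\mu\cdot T\eta\cdot T\iota=E\cdot T\iota .$$
Symmetrically, $(T\iota)^\circ\cdot S_n\le(T\iota)^\circ\cdot E$. These two inequalities remove the letters of (6) one at a time, starting from the outside. Since also $E\le d$, we obtain
$$(T\iota)^\circ\cdot d\cdot T\iota=(T\iota)^\circ\cdot E\cdot T\iota=La.\qquad∎$$

**Lemma IV.3.** *Let $L$ be a lax extension, and let $A$ be an $L$-algebra with the interpolation property. Then $A$ has a homomorphism that preserves and reflects the order into an $L$-algebra that is an algebraic lattice with Scott-continuous operations.*

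*Proof.* For an $L$-algebra $B$, let $\mathrm{Idl}(B)$ be the set of non-empty directed down-sets, ordered by inclusion. Following [4], put
$$t(I_1,\dots,I_n)={\downarrow}\{t(b_1,\dots,b_n)\mid b_k\in I_k\}.$$
This is again an ideal, and variables act as projections. Substitution of terms is respected, because finitely many tuples in $I_1\times\dots\times I_n$ have a common upper bound there. So $\mathrm{Idl}(B)$ is an algebra. Its operations preserve directed unions in each argument, and $b\mapsto{\downarrow}b$ is a homomorphism that preserves and reflects the order.

To check (2), let $t\,Lr\,t'$ for a relation $r$ between finite sets, and let $I_i\subseteq J_j$ whenever $i\,r\,j$. Given elements $b_i\in I_i$, choose $c_j\in J_j$ above all $b_i$ with $i\,r\,j$. Then $t((b_i)_i)\sqsubseteq t'((c_j)_j)$, as required.

Dually, the non-empty downward directed up-sets form an $L$-algebra $\mathrm{Fil}(B)$ under reverse inclusion, and $b\mapsto{\uparrow}b$ has the same properties.

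The poset $\mathrm{Fil}(A)$ has all finite joins, given by intersections. Indeed, let $F_1,\dots,F_k$ be filters, with $k\ge0$, and let $V$ be a finite subset of their intersection. Choose $u_i\in F_i$ below all of $V$. An interpolant between $\{u_1,\dots,u_k\}$ and $V$ is a lower bound of $V$ in the intersection.

The ideals of a poset with finite joins form an algebraic lattice. So $A\to\mathrm{Fil}(A)\to\mathrm{Idl}(\mathrm{Fil}(A))$ is as required. ∎

**Theorem IV.4 (Duality).** *For a monadic lax extension $L$ of a finitary monad $T$, the following are equivalent.*

1. *$L=K_\Omega$ for some truth-value algebra $\Omega$.*
2. *$L$ is the restriction of a functorial monadic lax extension of a finitary monad.*
3. *$L$ is the restriction of a weakly functorial monadic lax extension of a finitary monad.*

*In this case, $\Omega$ can be chosen to be an algebraic lattice with Scott-continuous operations.*

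*Proof.* Proposition III.3 shows that 1 implies 2, and 2 trivially implies 3.

Assume 3. A truth-value algebra for the codomain of a monad morphism is also one for its domain, and the induced lax extension restricts accordingly. So we may assume that $L$ itself is weakly functorial.

Let $r\colon X\nrightarrow Y$ be a relation between finite subsets of $\mathbb N$, with collage $a$. Proposition IV.2 and Lemma IV.3 give an $L$-algebra $\Omega_r$, algebraic with continuous operations, and a homomorphism $h\colon T(X+Y)\to\Omega_r$ such that
$$w\,La\,w'\iff h(w)\sqsubseteq h(w').$$
Put $f=h\cdot\eta\cdot\iota_X$ and $g=h\cdot\eta\cdot\iota_Y$. Then $f\sqsubseteq_r g$ by the unit law, and we have $f^\sharp=h\cdot T\iota_X$ and $g^\sharp=h\cdot T\iota_Y$. Therefore
$$K_{\Omega_r}r\le(T\iota_Y)^\circ\cdot La\cdot T\iota_X=Lr .$$

The product $\Omega=\prod_r\Omega_r$ is again an algebraic lattice with continuous operations. We have $L\le K_\Omega$ because every factor is an $L$-algebra. Equality holds on relations between finite subsets of $\mathbb N$, and hence everywhere by (1). ∎

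**Corollary IV.5 (Strassen duality).** *A finitary monad $T$ weakly preserves pullbacks iff it has a truth-value algebra $\Omega$ such that, for all $r\colon X\nrightarrow Y$, $u\in TX$ and $v\in TY$,*
$$u\text{ and }v\text{ have a coupling in }r\iff f^\sharp(u)\sqsubseteq g^\sharp(v)\text{ for all }f\sqsubseteq_r g .$$

*Proof.* If $T$ weakly preserves pullbacks, then $\overline T$ is a functorial monadic lax extension, and Theorem IV.4 applies. Conversely, if $\overline T=K_\Omega$, then $\overline T$ is a lax extension by Lemma III.2. ∎

**Remark IV.6.** One cannot prove the theorem by completing arbitrary $L$-algebras. The free semiring functor weakly preserves pullbacks, being the composite of the multiset and list functors. The discretely ordered semiring $\mathbb Z$ is an algebra for its Barr extension. But in any ordered semiring that receives a homomorphism from $\mathbb Z$, the inequality $a\sqsubseteq b$ implies
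$$b=(a+b)+(-1)a\sqsubseteq(a+b)+(-1)b=a.$$
So $\mathbb Z$ embeds into no truth-value algebra. Step 4 above depends on starting from a free algebra.

## V. Normal Lax Extensions of Monads

By Lemma III.2, each of the following properties of a monad implies the next:

- it has a faithful truth-value algebra;
- it has a normal monadic lax extension;
- its functor has a normal lax extension.

We characterize the first property and show that neither implication can be reversed. For set functors, weak preservation of pullbacks of surjections is equivalent to weak preservation of kernel pairs [9].

**Theorem V.1.** *A finitary monad has a faithful truth-value algebra iff it is a submonad of a finitary monad that weakly preserves pullbacks of surjections and preserves 1/4-iso pullbacks.*

*Proof.* *If.* Faithfulness passes to submonads, so assume that $T$ itself has the two preservation properties. As in [7], we work with total surjective relations. These are given by spans of surjections, so the first property implies $\overline T(s\cdot r)=\overline Ts\cdot\overline Tr$ for such relations.

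Put $X^\pm=X+\{\bot,\top\}$, with inclusion $\iota\colon X\to X^\pm$. For $r\colon X\nrightarrow Y$, put
$$r^\pm=r\cup(\{\bot\}\times Y^\pm)\cup(X^\pm\times\{\top\}),\qquad Lr=(T\iota)^\circ\cdot\overline T(r^\pm)\cdot T\iota .$$
The relation $r^\pm$ is total and surjective, and $s^\pm\cdot r^\pm=(s\cdot r)^\pm$. Moreover, $\overline Tr\le Lr$. Hence $L$ is a lax extension that satisfies the unit law.

We claim that $Lr=\overline Tr$ for every reflexive relation $r$ on a set $X$. Suppose first that $X\ne\emptyset$, and let $w\in T(r^\pm)$ couple $T\iota(u)$ and $T\iota(v)$. Let $N\subseteq r^\pm$ consist of the pairs whose first component is $\bot$ or $\top$. The first projection factors as
$$r^\pm\xrightarrow{\;p\;}X+N\xrightarrow{\;p'\;}X^\pm,$$
where $p$ is the identity on $N$ and the first projection elsewhere. The pullback of $p'$ along $\iota$ is $X$, and it is a 1/4-iso pullback. So $Tp(w)$ is the image of $u$ in $T(X+N)$.

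It follows that $Tk(w)=u$ for every $k\colon r^\pm\to X$ that agrees with the first projection outside $N$. The symmetric statement holds for $v$. Now let $h\colon r^\pm\to r$ fix $r$, send $(x,\top)$ and $(\bot,x)$ to $(x,x)$ for $x\in X$, and be arbitrary on the three remaining pairs. Then $Th(w)$ couples $u$ and $v$. The case $X=\emptyset$ follows from the case $X=1$ by (1). This proves the claim.

Thus $L$ is normal and weakly functorial. For reflexive $a$, we have $LLa=\overline T\,\overline Ta$, so the multiplication law holds at $a$. It then holds at every $r$, by applying (1) to the collage of $r$. By Theorem IV.4, $L=K_\Omega$ for some $\Omega$, and $\Omega$ is faithful by Lemma III.2.

*Only if.* We show that $W=W_\Omega$ has both preservation properties. Let $f\colon X\to Z$ and $g\colon Y\to Z$, and suppose that $Wf(\varphi)=Wg(\psi)$. This means that $\varphi(k\cdot f)=\psi(k\cdot g)$ for all $k\in\Omega^Z$.

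Suppose that $f$ and $g$ are surjective, with pullback $P$. Choose finite sets $X_0,Y_0$ on which $\varphi,\psi$ depend, large enough that $f[X_0]=g[Y_0]$. Put $P_0=P\cap(X_0\times Y_0)$, and define $\chi\in WP$ by
$$\chi(h)=\varphi\Big(x\mapsto\bigwedge_{(x,y)\in P_0}h(x,y)\Big)\vee\psi\Big(y\mapsto\bigwedge_{(x,y)\in P_0}h(x,y)\Big).$$
For $h=k\cdot\pi_1$, the first term is $\varphi(k)$. The second is $\psi(k'\cdot g)=\varphi(k'\cdot f)\sqsubseteq\varphi(k)$, where $k'(z)=\bigwedge\{k(x)\mid x\in X_0,\ f(x)=z\}$. So $W\pi_1(\chi)=\varphi$, and symmetrically $W\pi_2(\chi)=\psi$.

Suppose instead that the projection from the pullback to $Y$ is bijective. Then each $g(y)$ has a unique $f$-preimage $e(y)$, and we must show that $\varphi=We(\psi)$. Given $h\in\Omega^X$, let $k_-,k_+\in\Omega^Z$ send $g(y)$ to $h(e(y))$, and send all other points to $\bot$ and $\top$, respectively. Then $k_-\cdot f\sqsubseteq h\sqsubseteq k_+\cdot f$, and
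$$\varphi(k_\pm\cdot f)=\psi(k_\pm\cdot g)=\psi(h\cdot e).$$
Hence $\varphi(h)=\psi(h\cdot e)$. ∎

For a semiring $R$, let $R^{(-)}$ be the monad of finite formal $R$-linear combinations. Call $R$ *positive* if $a+b=0$ implies $a=b=0$. In this case the functor $R^{(-)}$ preserves inverse images [10], so it has a greatest normal lax extension [8]. The next example is modelled on the square state space of generalized probabilistic theories [2].

**Theorem V.2.** *There is a positive commutative semiring $R$ such that $R^{(-)}$ has no normal monadic lax extension.*

*Proof.* For signs $\varepsilon,\delta$, consider the vectors
$$n_{\varepsilon\delta}=(1,\varepsilon1,\delta1),\qquad s_\varepsilon=(1,\varepsilon1,0),\qquad t_\delta=(1,0,\delta1)$$
in $\mathbb Z^3$. Let $C$ be the additive monoid generated by the $n_{\varepsilon\delta}$, and let $C'$ be the one generated by the $s_\varepsilon$ and $t_\delta$. Equip $R=\mathbb N\times C\times C'\times\mathbb N$ with componentwise addition and the product
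$$(m,k,e,l)(m',k',e',l')=(mm',\ mk'+m'k,\ me'+m'e,\ ml'+m'l+\langle k,e'\rangle+\langle k',e\rangle).$$
This is a commutative semiring, graded in degrees $0,1,1,2$. It is positive because all generators of $C$ and $C'$ have first coordinate $1$. We regard $C$ and $C'$ as subsets of $R$ and put $c=(0,0,0,2)$. Then
$$s_++s_-=t_++t_-,\qquad n_{++}+n_{--}=n_{+-}+n_{-+}.$$
The product $s_{\varepsilon'}n_{\varepsilon\delta}$ is $c$ if $\varepsilon'=\varepsilon$, and $0$ otherwise. Likewise, $t_{\delta'}n_{\varepsilon\delta}$ is $c$ if $\delta'=\delta$, and $0$ otherwise.

Let $r\colon\{x,y\}\nrightarrow\{x,y,z\}$ consist of $(x,x)$, $(y,y)$, $(x,z)$ and $(y,z)$. Put
$$\begin{aligned}
f_+&=(n_{++}+n_{-+})x+(n_{+-}+n_{--})y,\\
f_-&=(n_{++}+n_{--})x+(n_{+-}+n_{-+})y=(n_{+-}+n_{-+})x+(n_{++}+n_{--})y,\\
g_+&=n_{++}x+n_{+-}y+(n_{-+}+n_{--})z,\\
g_-&=n_{-+}x+n_{--}y+(n_{++}+n_{+-})z .
\end{aligned}$$
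Each $f_\delta$ has a coupling in $r$ with each $g_\varepsilon$: move one summand from $x$ and one from $y$ to $z$. For $f_-$, use the first expression with $g_+$ and the second with $g_-$.

Let $L$ be any monadic lax extension. The combinations $t_+[+]+t_-[-]$ and $s_+[+]+s_-[-]$ over the set $\{+,-\}$ have the same image in $R^{(1)}$. By (1), the $L$-image of the full relation on $\{+,-\}$ therefore relates them. The bind rule now shows that $Lr$ relates
$$t_+f_++t_-f_-=3c\,x+c\,y\qquad\text{to}\qquad s_+g_++s_-g_-=2c\,x+2c\,y .$$
On $\{x,y\}$, the relation $r$ is the identity. By (1), $L$ is not normal. ∎

The next result shows that the conditions in Theorem IV.4 are not automatic.

**Theorem V.3.** *There is a finitely presented monad that has a normal monadic lax extension but no faithful truth-value algebra.*

*Proof.* Take constants $0,1$ and quaternary operations $p,q$, subject to
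$$p(x,x,y,y)=q(x,x,y,y),\qquad p(0,1,y,y')=0,\qquad q(x,x',0,1)=1 .$$
In every truth-value algebra,
$$0=p(0,1,\bot,\bot)\sqsubseteq p(\top,\top,\bot,\bot)=q(\top,\top,\bot,\bot)\sqsubseteq q(\top,\top,0,1)=1 .$$
Dually $1\sqsubseteq0$, so the two constants coincide there.

Call a term *reduced* if it has no subterm of the shape $q(a,a,b,b)$, $p(0,1,b,b')$ or $q(a,a',0,1)$. When $p$ or $q$ is applied to reduced terms, at most one of these shapes arises, and only at the root. Replacing it by $p(a,a,b,b)$, $0$ or $1$, respectively, gives a reduced term. This makes the reduced terms over $X$ an algebra satisfying the equations, which is therefore $TX$. In particular, $0\neq1$ in $TX$, so no truth-value algebra is faithful.

Define $Lr$ inductively on reduced terms. It relates variables as $r$ does, and it relates each constant to itself. It relates $h(a_1,\dots,a_4)$ to $h'(b_1,\dots,b_4)$ if these *match* in one of two ways:

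- *straight*: $h=h'$, and $a_k\,Lr\,b_k$ for all $k$;
- *crossed*: $a_k\,Lr\,b_l$ whenever $k,l\in\{1,2\}$ or $k,l\in\{3,4\}$.

Monotonicity and the unit law are clear. Two straight matches compose to a straight match, and any other two matches compose to a crossed match. By induction, $L$ laxly preserves composition.

Also by induction, $L1$ is the identity. Indeed, a crossed match for $L1$ forces both argument lists to be the same list $(a,a,b,b)$, and then reducedness forces $h=h'=p$.

Next, suppose that two terms with reduced arguments match, without necessarily being reduced themselves. We show that their reduced forms are related. Constants are related only to themselves. So if one term has the shape $p(0,1,b,b')$ or $q(a,a',0,1)$, then the match cannot be crossed. The other term then has the same shape, and both reduce to the same constant. Otherwise, reduction can only change the head of a term with arguments $(a,a,b,b)$. Every match involving such a term is also crossed, so it is independent of the heads.

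The bind rule now follows by induction on terms. Applying it to $u\,L1\,u$ with the maps $\eta$ and $\eta\cdot f$, in either order, gives $Tf\le Lf$ and $(Tf)^\circ\le L(f^\circ)$. So $L$ is a normal monadic lax extension. ∎

## VI. Case Study: Probabilistic Choice

Call $T$ *regular* if it is presented by equations that have the same variables on both sides. Examples are lists, multisets, finite sets, and the monad $D$ of finitely supported probability distributions. Each $u\in TX$ then has a well-defined set $\operatorname{supp}u$ of variables, and
$$\operatorname{supp}f^\sharp(u)=\bigcup_{x\in\operatorname{supp}u}\operatorname{supp}f(x)\qquad\text{for } f\colon X\to TY. \tag{7}$$

Given $r$, $u$ and $v$, let $r'$ be the restriction of $r$ to $\operatorname{supp}u\times\operatorname{supp}v$. Let $p$ and $q$ send the elements of the two supports to their connected components in the bipartite graph $r'$. Define
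$$u\;L^\top r\;v\iff r'\text{ is total and surjective, and }Tp(u)=Tq(v).$$

**Theorem VI.1.** *If $T$ is regular, then $L^\top$ is the greatest normal lax extension of the functor $T$. It is induced by a truth-value algebra, and is therefore monadic.*

*Proof.* We use a Płonka sum [19]. Order $\Omega=T\mathbb N+\{\bot,*,\top\}$ so that $\bot$ is least, $\top$ is greatest, and all other elements are pairwise incomparable. Call $\bot$ and $*$ *low*, and call $\top$ and $*$ *high*. Then $c\sqsubseteq c'$ iff the following three conditions hold:

- if $c$ is high, then so is $c'$;
- if $c'$ is low, then so is $c$;
- if both lie in $T\mathbb N$, then they are equal.

If $f$ maps $\operatorname{supp}u$ into $T\mathbb N$, compute $f^\sharp(u)$ there. Otherwise, let $f^\sharp(u)$ be the element of $\{\bot,*,\top\}$ that is low iff some value of $f$ on $\operatorname{supp}u$ is low, and high iff some such value is high. By (7), this defines an algebra.

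Let $u\,L^\top r\,v$ and $f\sqsubseteq_r g$. The values $f^\sharp(u)$ and $g^\sharp(v)$ satisfy the first two conditions because $r'$ is total and surjective. If both values lie in $T\mathbb N$, then $f$ and $g$ agree along $r'$. They then factor through $p$ and $q$ by a common map, which gives the third condition. Hence $\Omega$ is a truth-value algebra (take $r=1$ and $u=v$), and $L^\top\le K_\Omega$.

Conversely, let $u\,K_\Omega r\,v$. Suppose that some $x\in\operatorname{supp}u$ has no $r'$-partner. Let $f$ be $\top$ at $x$, let $g$ be $\top$ on $r[x]$, and let both take one fixed value in $T\mathbb N$ elsewhere. Then $f\sqsubseteq_r g$, but $f^\sharp(u)=\top$ and $g^\sharp(v)\in T\mathbb N$, a contradiction. So $r'$ is total, and dually it is surjective.

Now number the components. Extend $\eta\cdot p$ by $\bot$ and $\eta\cdot q$ by $\top$ outside the supports. Testing with these two maps gives $Tp(u)=Tq(v)$. Thus $L^\top=K_\Omega$. Normality is clear from the definition of $L^\top$.

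Finally, let $L$ be a normal lax extension, and let $u\,Lr\,v$. By (1), we may assume $r=r'$. Whenever $r\le g^\circ\cdot f$, normality and (1) give $Tf(u)=Tg(v)$. Take for $f$ the characteristic function of the domain of $r$, and for $g$ the constant $1$. Comparing supports shows that $r$ is total, and dually it is surjective. Taking $f=p$ and $g=q$ gives $u\,L^\top r\,v$. ∎

For distributions, $u\,L^\top r\,v$ says that $u$ and $v$ give equal mass to every component of $r'$. This is a probabilistic counterpart of the twisted bisimulations of [8], and it is strictly more permissive than coupling. For instance, if $r=\{(a,c),(b,c),(b,d)\}$, then $L^\top r$ relates $\frac23a+\frac13b$ to $\frac13c+\frac23d$, although these have no coupling in $r$.

**Theorem VI.2.** *The monad $D$ has exactly two normal monadic lax extensions, namely $\overline D$ and $L^\top$.*

*Proof.* Let $L\ne\overline D$ be a normal monadic lax extension. By Theorem VI.1, it suffices to show that $L^\top\le L$.

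Some pair $u\,Lr\,v$ has no coupling in $r$. By the finite form of Strassen's theorem [22], there is a set $B$ such that $\beta=u(B)$ exceeds $\gamma=v(r[B])$. Identify $D\{0,1\}$ with $[0,1]$ via the mass of $1$, and let $\preceq$ be the image under $L$ of the usual order on $\{0,1\}$.

The preorder $\preceq$ contains the usual order of $[0,1]$. It is closed under convex combinations by the bind rule. Applying (1) to the characteristic functions of $B$ and $r[B]$ gives $\beta\preceq\gamma$. So all points of $[\gamma,\beta]$ are $\preceq$-equivalent.

Every point of $(0,1)$ lies in the interior of $\epsilon[\gamma,\beta]+(1-\epsilon)t$ for some $\epsilon\in(0,1)$ and $t\in[0,1]$. Hence the equivalence classes in $(0,1)$ are open. By connectedness, all points of $(0,1)$ are equivalent.

Now let $u\,L^\top r\,v$ be arbitrary. By (1), we may assume that $r\colon X\nrightarrow Y$ with $X=\operatorname{supp}u$ and $Y=\operatorname{supp}v$. Let $a$ be the collage of $r$. Let $Q$ be the set of distributions on $X+Y$ that have full support and give each component of $r$ the same mass as $u$ and $v$ do.

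By the previous paragraph and the bind rule, two elements of $Q$ that differ only at the endpoints of an edge $(x,y)\in r$ are $La$-equivalent. The set $Q$ is convex and relatively open, and the edge vectors $y-x$ span the directions of its affine hull. So the $La$-equivalence classes in $Q$ are relatively open. Therefore all elements of $Q$ are equivalent.

Moving a small positive mass from $u$ along every edge gives $u'\in Q$ with $u\,\overline Da\,u'$. Dually, there is $v'\in Q$ with $v'\,\overline Da\,v$. Thus $u\,La\,v$, and so $u\,Lr\,v$ by (1). ∎

## VII. Conclusions

We have determined when relational reasoning about a finitary monad agrees with reasoning by weakest preconditions: the relator must be the restriction of one that preserves composition. This gives a Strassen duality for every finitary monad that weakly preserves pullbacks, and a characterization of the monads that embed into monads of monotone predicate transformers. The counterexamples show that compatibility with sequential composition changes the theory. Both the logical description of lax extensions and the inverse-image criterion can fail.

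Several questions remain open. The algebra in Theorem IV.4 is large, and we do not know when a small one suffices. Our cut elimination uses finite arities, so the theorem does not cover infinitary monads. Finally, the monads with a normal monadic lax extension lie strictly between two classes considered in Section V, and we have not found an intrinsic characterization of them.
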